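# Regularizing (Hyper-)Clique Detection without a Partition, and Implications for Boolean CSPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Does clique detection become easier when the input hypergraph is a block design? Fischer, Künnemann, Redžić and Stieß showed that it does not for a $k$-partite relaxation of regularity, and left the non-partite case open. We settle this case. For every $h\ge3$, every $h$-uniform hypergraph on $n$ vertices is an induced subhypergraph of a simple design on $O(n)$ vertices that has no further cliques of size $h+1$. The index $\lambda$ of the design can be any positive integer at least the maximum codegree of the input, and its order can be any $N\ge C\max\{n,\lambda\}$ permitted by the divisibility conditions. The design is computed deterministically in time near-linear in its size.

As applications, we reduce $d$-uniform hyperclique detection to optimizing any Boolean CSP of degree $d$ over weight-$k$ assignments. We also lower the blow-up of the partite regularization from $k\,h^{\binom kh}$ to $O_h(k)$.

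## 1 Introduction

A regularization turns an arbitrary instance of a problem into an equivalent one in which all local counts agree. This simplifies later reductions, because every quantity that depends only on those counts becomes a constant. For fine-grained purposes the regularization must be fast, and it may enlarge the vertex set only by a constant factor. We give such a regularization for clique detection in uniform hypergraphs (Section 1.1) and apply it to constraint optimization (Section 1.2).

### 1.1 Regularizing (Hyper-)clique Detection

An *$h$-graph* is a simple $h$-uniform hypergraph, and a *face* is a set of $h-1$ vertices. Let $\Delta(G)$ be the largest number of edges of $G$ containing one face. We call $G$ *$\lambda$-regular* if every face lies in exactly $\lambda$ edges, that is, if $G$ is a simple $(h-1)$-design of index $\lambda$. Then the number of edges through any smaller set also depends only on its size. A $\lambda$-regular $h$-graph on $N$ vertices can exist only if $(N,\lambda)$ is *admissible*:

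$$h-i\ \text{ divides }\ \lambda\binom{N-i}{h-1-i}\qquad\text{for all }0\le i\le h-1.$$

**The Partite Case.** Fischer, Künnemann, Redžić and Stieß [9] reduce $k$-clique detection in $h$-graphs to $k$-partite $h$-graphs that are regular on the faces whose vertices lie in distinct parts. Their instance has $k\,h^{\binom kh}n$ vertices and is always dense. They ask whether regularity on *all* faces can be achieved. They also single out the construction of dense regular $3$-graphs without a $4$-clique as a first difficulty.

**Our Result.** We answer the question for all uniformities, and for sparse as well as dense inputs.

**Theorem 1.1 (Regularization).** *For every $h\ge3$ there is a constant $C$ with the following property. Let $G$ be an $h$-graph on $n$ vertices, let $\lambda\ge\max\{\Delta(G),1\}$, and let $N\ge C\max\{n,\lambda\}$ be such that $(N,\lambda)$ is admissible. Then there is a $\lambda$-regular $h$-graph $G'$ on $N$ vertices such that:*

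1. *$G$ is an induced subhypergraph of $G'$;*
2. *every clique of $G'$ with more than $h$ vertices is a clique of $G$;*
3. *$G'$ can be computed deterministically in time $\tilde O(\lambda N^{h-1})$.*

Admissibility and the bounds $\lambda\ge\Delta(G)$ and $N\ge\max\{n,\lambda\}$ are necessary, and $G'$ has $\Theta(\lambda N^{h-1})$ edges. The theorem is therefore optimal up to the value of $C$ and polylogarithmic factors in the running time. The same $G'$ works for every clique size.

The statement is false for $h=2$, but a weaker version suffices there (Section 3.6). We obtain the following equivalence.

**Theorem 1.2 (Equivalence).** *Let $k>h\ge2$ and $g>h$. One can detect (respectively, count) $k$-cliques in $n$-vertex $h$-graphs in time $O(n^g)$ if and only if one can do so in regular $h$-graphs.*

The Hyperclique Hypothesis was recently refuted [1, 3, 8]. Our reductions use no hardness assumption, so they apply whatever the true exponents are.

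**Related Work on Designs.** Designs of all large admissible orders exist by the work of Keevash [12, 13] and of Glock, Kühn, Lo and Osthus [10]. For $\lambda=1$, where new cliques cannot arise, their decomposition theorems already give the existence part of Theorem 1.1. Our contributions are the control of cliques for all $\lambda$ and the running time.

Cui, Feng, Liu, Xu, Yu and Zhao [4] construct Steiner systems $S(h-1,h,N)$ in deterministic polynomial time for admissible orders just below large powers of $27$. Taking $G$ empty and $\lambda=1$ in Theorem 1.1 covers all large admissible orders in near-linear time.

Taking $G$ empty and $\lambda=\Theta(N)$ gives dense regular $h$-graphs without $(h+1)$-cliques for every $h\ge3$. For $h=3$ and special orders, such examples also arise as the cyclic triangles of doubly regular tournaments; see [7].

**Technical Remarks.** We start from the $h$-subsets of an abelian group whose sum lies in a fixed set of size $\lambda$. After $G$ is planted, the failure of regularity splits into pieces of constant size. Each piece is repaired by a signed gadget, whose negative edges are realized by local exchanges. A greedy algorithm places all gadgets without conflicts.

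Several ingredients come from earlier work. Sum templates, and the exclusion of a clique by adding its $h+1$ edge equations, appear in [9]. Solving the problem over the integers, cleaning the solution by exchanges, and absorbing negative edges into an algebraic template is Keevash's strategy [12]. Our gadget lemma adapts the absorber construction of [5, 12]. The interval used in Section 3.3 is Erdős's sum-free set argument [6]. The counter search in Section 3.4 resembles the one used for dynamic edge colouring in [2].

### 1.2 Optimizing Boolean CSPs over Weight-$k$ Assignments

Let $\mathcal F$ be a finite family of Boolean functions. An instance of $\mathsf{maxCSP}_k(\mathcal F)$ is a set of constraints, each applying a member of $\mathcal F$ to a tuple of variables. The task is to satisfy as many as possible while setting exactly $k$ of the $n$ variables to $1$. The problem $\mathsf{minCSP}_k(\mathcal F)$ is defined analogously. The *degree* of a Boolean function is the degree of its multilinear polynomial.

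In [9], all families of degree at least $3$ are treated by a reduction from $3$-uniform hyperclique detection. Full regularity gives a short reduction from the uniformity that matches the degree.

**Theorem 1.3.** *Suppose $\mathcal F$ contains a function of degree $d\ge2$ and arity $q$. Let $k>d$ and $g>q$. If $\mathsf{maxCSP}_k(\mathcal F)$ or $\mathsf{minCSP}_k(\mathcal F)$ can be solved in time $O(n^g)$, then so can $k$-clique detection in $d$-graphs.*

### 1.3 Outlook and Further Applications

Our construction also shrinks the partite instances of [9], whose parts have size $h^{\binom kh}n$. Let $C_k(G)$ denote the number of $k$-cliques of $G$.

**Theorem 1.4.** *Let $h\ge3$ and $k>h$. Let $G$ be an $h$-graph on $n$ vertices and let $\max\{\Delta(G),1\}\le\lambda\le n$. In deterministic time $\tilde O(k^h\lambda n^{h-1})$ one can compute a $k$-partite $h$-graph with exactly $k!\,C_k(G)$ cliques of size $k$, in which every face with vertices in distinct parts lies in exactly $(k-h+1)\lambda$ edges. Its parts have equal size $O(n)$, with a constant depending only on $h$.*

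We do not determine the best constant $C$ in Theorem 1.1, and ours is very large. Even for empty $G$ this is a Turán-type problem about the codegrees of clique-free hypergraphs. We also leave open whether the polylogarithmic factor in the running time can be removed. Theorem 1.2 excludes $g=h$ only because of this factor.

## 2 Preliminaries

The uniformity $h$ is fixed, and $\tilde O$ hides polylogarithmic factors. For a set $e$ of group elements, $\Sigma e$ denotes their sum.

An *$i$-chain* is an integer combination of $i$-sets of vertices. We identify a hypergraph with the sum of its edges. The *edges* of an $h$-chain and the *faces* of an $(h-1)$-chain are its sets with nonzero coefficient. We write sets as monomials, so $fx$ means $f\cup\{x\}$.

The linear map $\partial$ sends an $i$-set to the sum of its $(i-1)$-subsets. Thus an $h$-graph $H$ on $X$ is $\lambda$-regular if and only if $\partial H=\lambda K_X$, where $K_X$ is the sum of all faces in $X$.

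For chains on disjoint vertex sets, $\partial$ obeys the product rule. In particular it annihilates every *octahedron* $\prod_{i=1}^h(x_i-x_i')$ on $2h$ distinct vertices. Each face occurring in an octahedron lies in exactly two of its edges, and these have opposite signs.

For an $(i-1)$-chain $J$, put $\deg_J(R)=\sum_{f\supseteq R}J(f)$. We call $J$ *divisible* if $i-|R|$ divides $\deg_J(R)$ for every $R$ with $|R|\le i-1$. Every chain of the form $\partial\Theta$ is divisible. The classical converse is the only result from design theory that we use.

**Theorem 2.1 (Graver and Jurkat [11], Wilson [14]).** *Let $i\ge1$ and $|U|\ge2i-1$. Every divisible $(i-1)$-chain on $U$ equals $\partial\Theta$ for some $i$-chain $\Theta$ on $U$.*

## 3 Completing Hypergraphs to Designs

In Sections 3.1–3.5, let $h\ge3$ and let $G,\lambda,N$ be as in Theorem 1.1. We choose three constants in this order: a large integer $r$, a small $\varepsilon>0$, and the large constant $C$. Implicit constants may depend on $h$ and $r$, but not on $\varepsilon$ or $C$.

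### 3.1 The Sum Template

Put $M=h!$ and $m=M(M+1)$. We work in the group

$$\Gamma=\mathbb Z_h^{h^2}\times\mathbb Z_m^r\times P,\qquad P=\mathbb Z_M^{\alpha}\times\mathbb Z_{M+1}^{\beta},$$

which has exponent $m$. The three components of an element $x$ are its *type*, its *tag* and its *position* $\pi(x)$.

Since $\log M/\log(M+1)$ is irrational, for large $C$ we can choose $\alpha\ge1$ and $\beta\ge0$ with $N\le|\Gamma|\le(1+\varepsilon)N$. We may assume $n,\lambda,h\le\varepsilon N<|P|$. An equation $2x=b$ has at most $3^{-\alpha-\beta}|\Gamma|\le\varepsilon N$ solutions in $\Gamma$.

Let $\mathbf 1$ be the all-ones type and put $P_j=\{j\mathbf 1\}\times\{0\}\times P$. As $h\ge3$, the sets $P_0,P_1,P_2$ are disjoint. We make the following choices.

- Identify the vertex set of $G$ with a set $V\subseteq P_0$, and order it linearly.
- Take a subgroup $D\le P$ with $\lambda/m\le|D|\le\lambda$, for instance from a composition series. Take $A\subseteq P_1$ of size $\lambda$ containing $\{\mathbf 1\}\times\{0\}\times D$.
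- Take a cyclic subgroup $Z\le P_0$ of order $M$. Take $Y\subseteq P_2$ of size $|\Gamma|-N$ consisting of whole cosets of $Z$ and a subset of one further coset $y_0+Z$.

The vertex set of $G'$ will be $X=\Gamma\setminus Y$. The *template* $B$ consists of all $h$-subsets of $X$ whose sum lies in $A$.

Let $B_V$ be the set of template edges with at least $h-1$ vertices in $V$. These are exactly the sets $b(f,a)=f\cup\{a-\Sigma f\}$ for faces $f\subseteq V$ and $a\in A$, and here $a-\Sigma f\in P_1$ lies outside $V$. Our starting hypergraph is

$$G_0=G+B-B_V.$$

A *piece* is a nonzero, nonnegative, divisible $(h-1)$-chain on $X$ whose coefficients sum to at most a fixed constant depending on $h$ alone.

**Lemma 3.1.** *In time $\tilde O(\lambda N^{h-1})$ we can compute families of pieces $\mathcal J_1$ and $\mathcal J_2$ whose sums are $\partial B_V-\partial G$ and $\lambda K_X-\partial B$, respectively. Every face occurs in at most $\lambda$ pieces. If $|R|\le h-2$, then at most $5\varepsilon\lambda N^{h-1-|R|}$ pieces have a face containing $R$. Admissibility is needed only to construct $\mathcal J_2$.*

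*Proof.* **The family $\mathcal J_1$.** For each face $f\subseteq V$, assign distinct elements $a(f,e)\in A$ to the edges $e\supset f$ of $G$. This is possible because $\Delta(G)\le\lambda$. For each $e\in G$ take the piece

$$\sum_{f\subset e}\partial b(f,a(f,e))-\partial e.$$

It is nonnegative since $f\subset b(f,a)$. For each edge $b\in B_V$ not used in this way, take the piece $\partial b$.

**The family $\mathcal J_2$.** Let $\lambda_0=\gcd(\lambda,M)$. For $1\le j\le h$, the residue of $\binom{x}{j-1}$ modulo $j$ depends only on $x$ modulo $j!$. Also $j$ divides $M$. Admissibility therefore implies that $\lambda_0K_S$ is divisible whenever $|S|\equiv N\pmod M$.

Partition $A$ into sets of size $\lambda_0$. For one such set $A'$, let $B'$ consist of the template edges with sum in $A'$, and put $J'=\lambda_0K_X-\partial B'\ge0$. Call a subgroup of $\Gamma$ *closed* if it contains $A'$, $Z$ and $y_0$. A closed subgroup $L$ is a union of cosets of $Z$, one of which is $y_0+Z$. Hence

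$$|L\cap X|\equiv-|Y\cap(y_0+Z)|\equiv N\pmod M.$$

An edge of $B'$ with a face in $L$ lies entirely in $L$. So the restriction of $J'$ to $L$ equals $\lambda_0K_{L\cap X}-\partial(B'[L])$ and is divisible.

Let $L(f)$ be the smallest closed subgroup containing the face $f$. It has at most $m^{h+M+1}$ elements. Let $J'_L$ be the part of $J'$ on the faces with $L(f)=L$. The restriction of $J'$ to $L$ is the sum of $J'_{L'}$ over all closed $L'\le L$. By induction on $|L|$, every $J'_L$ is divisible. We put the nonzero ones into $\mathcal J_2$, and do this for every $A'$.

**The bounds.** All pieces together sum to $J^*=\lambda K_X-\partial G_0$, whose coefficients are at most $\lambda$. Fix a set $R$ of size $h-2$ and an element $a\in A$.

A face $Rx$ lies in no template edge of sum $a$ only if $a-\Sigma R-x\in Y\cup R\cup\{x\}$. This holds for at most $3\varepsilon N$ elements $x$.

In an edge $Rxy\in B_V$ of sum $a$, one of $x,y$ lies in $V$ and determines the other. So there are at most $n$ such edges, each with two faces containing $R$.

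Thus $\deg_{J^*}(R)\le5\varepsilon\lambda N$. Summing over supersets of size $h-2$ gives $\deg_{J^*}(R)\le5\varepsilon\lambda N^{h-1-|R|}$ for smaller $R$. The claimed bounds follow because pieces are nonnegative. Finally, the pieces are found by enumerating the pairs $(f,a)$ and sorting. ∎

### 3.2 Constructing Gadgets

The *defect* of a set or multiset of vertices is the number of coordinates in which the sum of their types differs from $\mathbf 1$. We call an $h$-set or $h$-multiset *safe* if its defect is at most $h-1$. Template edges have defect $0$.

**Lemma 3.2.** *Among any $h+1$ vertices, not necessarily distinct, some $h$ are not safe.*

*Proof.* Suppose all $h+1$ choices are safe. Since $(h+1)(h-1)<h^2$, there is a coordinate in which all $h+1$ type sums equal $1$. Each vertex occurs in $h$ of these sums. Adding them gives $0=h+1$ in $\mathbb Z_h$, a contradiction. ∎

We next represent each piece by safe edges with signs. The vertices of the piece are called *old*. The *new* vertices are for now abstract symbols with prescribed types. Write $\mathrm{new}(e)$ for the set of new vertices of $e$.

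**Lemma 3.3.** *For every piece $J$ there is an $h$-chain $\Phi$ with coefficients in $\{0,\pm1\}$ and $\partial\Phi=J$ such that:*

- **(G1)** *every edge is safe, and its old vertices lie in a common face of $J$;*
- **(G2)** *the sets $\mathrm{new}(e)$ are nonempty and pairwise distinct;*
- **(G3)** *every negative edge has at least two new vertices, and no two negative edges share a face.*

*Proof.* Write $J=f_1+\dots+f_p$, allowing repetitions. Choose distinct new vertices $z_i$ whose types make $f_iz_i$ safe. The chain

$$J'=J-\partial\sum_if_iz_i=-\sum_i z_i\,\partial f_i$$

is divisible and has coefficients in $\{0,-1\}$.

Call an $h$-set *inner* if it has at most $h-2$ old vertices and these lie in a common face of $J$. Replacing vertices of an inner set by new ones keeps it inner. We construct a chain $\Psi$ of inner edges with $\partial\Psi=J'$ and improve it by subtracting octahedra. Primed vertices are always new and previously unused.

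*Step 1: An integral solution.* Take a set $U$ of $2h$ further new vertices of arbitrary types. The *trace* of a face is its part outside $U$. Start with $\Psi=0$. We maintain that the trace of every face of the remainder $J'-\partial\Psi$ is contained in a face of $J'$.

Let $R$ be a largest trace in the remainder. The faces containing $R$ form a chain $R\cdot J_R$, where $J_R$ is an $(h-1-|R|)$-chain on $U$. The remainder is divisible, and hence so is $J_R$. Theorem 2.1 gives $J_R=\partial\Theta$ on $U$. Add $R\cdot\Theta$, whose edges are inner, to $\Psi$. Since $\partial(R\Theta)=RJ_R+(\partial R)\Theta$, this removes the trace $R$ and creates only proper subsets of $R$ as traces. The process ends with $\partial\Psi=J'$.

*Step 2: Making edges safe.* Suppose an edge $x_1\cdots x_h$ with coefficient $c$ is not safe. Choose $h$ coordinates in which its type sum is not $1$. Give $x_i'$ the type of $x_i$, changed in the $i$-th chosen coordinate so as to correct the sum there. Subtracting $c\prod_i(x_i-x_i')$ replaces the edge by edges of smaller defect. After finitely many such operations all edges are safe.

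*Step 3: Separating negative edges.* Let $\nu(f)$ be the number of negative edges containing the face $f$, counted with multiplicity. Suppose $\nu(f)\ge2$. Since $\partial\Psi(f)\ge-1$, there are a positive edge $fx$ and a negative edge $fy$. Subtract

$$(x-y)\prod_{v\in f}(v-v'),$$

where $v'$ has the type of $v$. Each created edge has the type sum of $fx$ or of $fy$, so it is safe.

This lowers $\nu(f)$ by one. For $v\in f$, the face $(f\setminus v)y$ loses one copy of the negative edge $fy$ and gains the negative edge $(f\setminus v)v'y$. The face $(f\setminus v)x$ exchanges one positive edge for another. Faces of the octahedron with a primed vertex have $\nu=1$. So $\sum_f\max\{\nu(f)-1,0\}$ decreases, and eventually $\nu\le1$ everywhere.

As $\partial\Psi\le0$, each face then also lies in at most one positive edge, counted with multiplicity. All edges therefore have coefficient $\pm1$.

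*Step 4: Private vertices.* For every edge $e$ with coefficient $c$, subtract $c\prod_{x\in e}(x-x')$. Here $x'$ has the type of $x$ and is private to $e$. Each face of $e$ passes to exactly one new edge of the same sign, and each new face lies in two edges of opposite signs. So $\nu\le1$ still holds. Every resulting edge contains a private vertex and is determined by its private vertices.

Now $\Phi=\sum_if_iz_i+\Psi$ has all the required properties. ∎

We call $\Phi$ the *gadget* of $J$. Its edges $f_iz_i$, the only ones with exactly one new vertex, are its *anchors*.

Up to a type-preserving renaming of vertices there are only finitely many pieces. We fix one gadget for each in advance. The numbers of vertices and edges of all gadgets are then bounded by a constant $s$ that depends on $h$ but not on $r$.

### 3.3 Placing a Gadget

Fix a piece $J$ with gadget $\Phi$ and new vertices $y_1,\dots,y_s$, some possibly unused. We give each $y_i$ a tag, chosen below, and leave its position variable. A *seed* is an element

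$$\omega=(p_1,\dots,p_s,p_0)\in\Lambda:=P^s\times D.$$

It assigns position $p_i$ to $y_i$ and selects the *target* $a=(\mathbf 1,0,p_0)\in A$.

For a negative edge $e=\{x_1,\dots,x_h\}$ and a vector $\mathbf j\in\mathbb Z_m^h$, put

$$u_e=a-\Sigma e,\qquad e^{\mathbf j}=\{x_1+j_1u_e,\dots,x_h+j_hu_e\}.$$

The *inserted edges* are the positive edges of $\Phi$, together with all $e^{\mathbf j}$ where $e$ is negative, $\mathbf j\ne0$ and $\sum_i j_i=0$. The *deleted edges* are all $e^{\mathbf j}$ where $e$ is negative and $\sum_i j_i=1$.

**Choosing the Tags.** A *vertex expression* is a vertex of $\Phi$, or an expression $x+ju_e$ with $e$ negative, $x\in e$ and $j\in\mathbb Z_m$. Vertex expressions and edge sums are affine in $y_1,\dots,y_s$ and $a$. The vector of coefficients of $y_1,\dots,y_s$, an element of $\mathbb Z_m^s$, is called the *slope*. We require:

- **(T)** Vertex expressions of different slopes have different tags. Vertex expressions of nonzero slope, and the sums of the edges of $\Phi$, have nonzero tags.

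These conditions do not involve the seed, since $a$ has tag $0$. Each of them asks a nonzero $\mathbb Z_m$-linear combination of the tags of the $y_i$ to avoid one value in $\mathbb Z_m^r$. For uniformly random tags it fails with probability at most $2^{-r}$. The number of conditions is bounded in terms of $h$. We fix $r$ so large that (T) can always be met, and find suitable tags by exhaustive search in constant time.

**Lemma 3.4.** *For every seed, the following hold.*

1. *The inserted and deleted edges are pairwise distinct $h$-subsets of $X$. Anchors have a vertex outside $V$, and all the others have at least two.*
2. *The deleted edges belong to $B\setminus B_V$. The inserted edges are safe and do not belong to $G_0$.*
3. *Inserting and deleting these edges changes $\partial G_0$ by exactly $J$.*

*Proof.* The slope $\sigma(x)$ of a gadget vertex is zero if $x$ is old and a unit vector if $x$ is new. By (T), the gadget vertices are distinct in $\Gamma$.

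Let $e$ be negative and let $\mathbf 1_e$ be the indicator vector of $\mathrm{new}(e)$. The slope of $x+ju_e$ is $\sigma(x)-j\mathbf 1_e$. Since $|\mathrm{new}(e)|\ge2$ and $m>2$, we have:

- **(S1)** If $j\ne0$, this slope is neither zero nor a unit vector.
- **(S2)** Its support is contained in $\mathrm{new}(e)$, with equality if $j\notin\{0,1\}$.
- **(S3)** If $x+ju_e$ and $x'+j'u_e$ have the same slope, then $j=j'$, and either $x=x'$ or both are old.

By (S3) and (T), the $hm$ elements $x+ju_e$ are distinct. So for fixed $e$ the sets $e^{\mathbf j}$ are distinct $h$-sets. By (S1) and (T), the gadget vertices in $e^{\mathbf j}$ are exactly the $x_i$ with $j_i=0$. In particular, $e^{\mathbf j}$ is not an edge of $\Phi$ when $\mathbf j\neq0$.

Suppose $e^{\mathbf j}=(e')^{\mathbf j'}$ for negative edges $e\ne e'$, with both coordinate sums in $\{0,1\}$. The gadget vertices in this set lie in $e\cap e'$, so there are at most $h-2$ of them by (G3). Hence $\mathbf j$ has at least two nonzero entries. They cannot all equal $1$, because their sum is $0$ or $1$ modulo $m$ and $m>h$. By (S2), the supports of the slopes in $e^{\mathbf j}$ have union $\mathrm{new}(e)$. The same argument applies to $e'$. Equal elements have equal slopes by (T), so $\mathrm{new}(e)=\mathrm{new}(e')$. This contradicts (G2).

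A vertex expression of slope zero is an old vertex and lies in $X$. Every other one has nonzero tag and lies outside $Y\cup V$. If $x$ is new, then $x+ju_e$ has nonzero slope for every $j$. This proves (1).

A deleted edge has sum $\Sigma e+u_e=a\in A$, so it lies in $B\setminus B_V$ by (1). An inserted edge has the same sum as an edge of $\Phi$. It is therefore safe, and its sum has nonzero tag. All edges of $G_0$ have sums of tag zero. This proves (2).

For (3), fix a negative edge $e$ and $c\in\mathbb Z_m$. Any $h-1$ entries of $\mathbf j$ extend uniquely to a vector with coordinate sum $c$. Hence $\partial\sum_{\mathbf j:\,\sum_i j_i=c}e^{\mathbf j}$ does not depend on $c$. Comparing $c=0$ with $c=1$ and using $e^{0}=e$, we see that the edges inserted and deleted for $e$ contribute $-\partial e$. The total change is $\partial\Phi=J$. ∎

**Protecting the Input.** Lemma 3.2 does not exclude a clique formed by an edge of $G$ and one outside vertex. We exclude these by restricting the seeds. Define a pairing $P\times P\to\mathbb R/\mathbb Z$ by

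$$\langle p,p'\rangle=\frac1M\sum_{i\le\alpha}p_ip_i'+\frac1{M+1}\sum_{i>\alpha}p_ip_i',$$

where the indices now run over the cyclic factors of $P$.

For $v<v'$ in $V$, the image of $\langle\,\cdot\,,\pi(v')-\pi(v)\rangle$ is a cyclic group of some order $t$ with $2\le t\le m$. It contains the point $\theta(v,v')=\lceil t/2\rceil/t$, which lies in $I=[\frac12,\frac23]$. Note that $I+I$ is disjoint from $I$ in $\mathbb R/\mathbb Z$.

Call a seed *acceptable* if every anchor $fz$ with $f\subseteq V$ satisfies

$$\langle\pi(z),\pi(v')-\pi(v)\rangle=\theta(v,v'),\tag{1}$$

where $v<v'$ are the two smallest vertices of $f$. They exist because $h\ge3$. Distinct anchors have distinct new vertices. So the acceptable seeds form a coset of a subgroup of index at most $m^s$ in $\Lambda$.

**Avoiding Conflicts.** It remains to keep the edges of different pieces apart. List every inserted and deleted edge in all $h!$ orders, and call the resulting tuples *requests*. Each request is an affine map $\Lambda\to\Gamma^h$. Its linear part is given by one of a constant number of matrices over $\mathbb Z_m$.

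**Lemma 3.5.** *Give every piece a uniformly random seed from $\Lambda$. For each $w\in\Gamma^h$, the expected number of requests equal to $w$ is $O(\varepsilon)$.*

*Proof.* Recall that $|P|=\Theta(N)$. Each face occurs in at most $\lambda$ pieces, so anchors contribute $O(\lambda/N)=O(\varepsilon)$.

Next fix $x\in\Gamma^h$ and consider ordered gadget edges with $i\le h-2$ old vertices. There are $O(1)$ choices for which entries of $x$ are old. For each choice, (G1) and Lemma 3.1 leave $O(\varepsilon\lambda N^{h-1-i})$ candidate edges. Each equals $x$ with probability at most $|P|^{-(h-i)}$. So the expected number of non-anchor gadget edges equal to $x$ is $O(\varepsilon\lambda/N)$. This covers the remaining positive edges.

The target is independent of the positions and takes any given value with probability at most $m/\lambda$. So for every pair $(x,a)$, the expected number of ordered negative edges equal to $x$ with target $a$ is $O(\varepsilon/N)$.

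Finally fix $\mathbf j$ and count the pairs $(x,a)$ with $x+\mathbf j\,(a-\Sigma x)=w$. If $\sum_i j_i=0$, then $\Sigma x=\Sigma w$, so $a$ determines $x$. If $\sum_i j_i=1$, then $a=\Sigma w$, and $x=w-\mathbf ju$ for some $u\in\Gamma$. In both cases there are at most $|\Gamma|$ pairs, which together contribute $O(\varepsilon)$. There are $O(1)$ vectors $\mathbf j$. ∎

### 3.4 Choosing the Seeds Deterministically

**Lemma 3.6.** *For all integers $c,m\ge2$ there is $\delta>0$ with the following property. Let $\Lambda,\Omega$ be subgroups of $\mathbb Z_m^t$, and let $\mathcal H$ be a set of at most $c$ homomorphisms $\Lambda\to\Omega$. Consider a list of jobs, each of which has*

- *a set of acceptable seeds that is a coset of a subgroup of index at most $c$ in $\Lambda$, and*
- *at most $c$ requests of the form $\omega\mapsto b+\chi(\omega)$ with $b\in\Omega$ and $\chi\in\mathcal H$.*

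*Suppose that for every $w\in\Omega$, the sum of $\Pr_{\omega\in\Lambda}[\psi(\omega)=w]$ over all requests $\psi$ is at most $\delta$. Then one can choose an acceptable seed for each job so that requests of different jobs take different values. This takes deterministic time $\mathrm{poly}(t)$ per job.*

*Proof.* Let $L_1=\{0\},L_2,\dots,L_\ell$ be the distinct sums of subgroups $\chi(\Lambda)$ with $\chi\in\mathcal H$, listed by nondecreasing size. Thus $\ell\le2^c$. Put

$$\eta=\frac1{4c^22^c},\qquad\delta=\frac{\eta^{2^c}}{c+1}.$$

The *range* of a request is the coset $b+\chi(\Lambda)$, on which its value is uniformly distributed. By hypothesis, each range has at least $1/\delta$ elements. Also, at most $\delta|F|$ requests have their range inside a given set $F$.

We process the jobs in order. A coset $F$ of $L_i$ is *full* if it contains more than $\eta^i|F|$ of the values chosen for earlier jobs, counted with multiplicity. A *violation* of a seed is a pair consisting of a request of the current job and an index $i$, such that the request lands in a full coset of $L_i$ that does not contain its range.

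We always choose an acceptable seed without violations. A point that has been used is a full coset of $L_1$ and contains no range, so different jobs get different values.

*Such a seed exists.* Let $F$ be a coset of $L_i$. Requests whose range is not contained in $F$ have put at most $\eta^i|F|+c$ values into $F$, since they stop doing so once $F$ is full. The other requests have put in at most $\delta|F|$ values. If $F$ contains some range, then $c\le c\delta|F|$. In that case $F$ holds at most $2\eta^i|F|$ values in total.

Now fix a request with range $Q=b+\chi(\Lambda)$ and an index $i$. If $\chi(\Lambda)\le L_i$, this pair cannot be a violation. Otherwise $Q+L_i$ is a coset of some $L_j$ with $j>i$. It contains a range, so it holds at most $2\eta^j|L_j|$ values. Hence at most a fraction $2\eta^{j-i}\le2\eta$ of the $L_i$-cosets in it are full.

Under a uniform seed, the request lands in a uniformly random one of these cosets. So the expected number of violations is at most $2\eta c\ell\le1/(2c)$. A uniform seed is acceptable with probability at least $1/c$. For $S\subseteq\Lambda$ put

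$$\mu(S)=\Pr_{\omega\in S}[\omega\text{ is acceptable}]-\mathbb E_{\omega\in S}[\text{number of violations of }\omega].$$

We have shown $\mu(\Lambda)>0$. Any seed with $\mu(\{\omega\})>0$ is acceptable and has no violation.

*Finding the seed.* Fix a composition series $\Lambda=\Lambda_0>\Lambda_1>\dots>\{0\}$. It has length $O(t)$ and indices at most $m$. The value of $\mu$ on a coset of $\Lambda_j$ is the average of its values on the cosets of $\Lambda_{j+1}$ inside it. We can therefore descend to a single seed while keeping $\mu>0$.

It remains to evaluate $\mu$ on a coset $S$ of $\Lambda_j$. Sums, intersections, orders and canonical coset representatives in $\mathbb Z_m^t$ are computable in time $\mathrm{poly}(t)$ by linear algebra. This gives the first term of $\mu(S)$.

For the second term, we store the number of chosen values in each coset of each $L_i$. For all $\chi,i,j$, we also store the number of full $L_i$-cosets in each coset of $\chi(\Lambda_j)+L_i$. Only nonzero counters are kept, in balanced search trees. When $\omega$ is uniform on $S$, a request lands in a uniformly random $L_i$-coset inside one coset of $\chi(\Lambda_j)+L_i$. So each violation probability is obtained from one counter. A job makes $O(1)$ cosets full, which causes $O(t)$ counter updates. ∎

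### 3.5 Putting the Pieces Together

**Lemma 3.7.** *Let $\mathcal J$ be a subfamily of $\mathcal J_1\cup\mathcal J_2$. In deterministic time $\tilde O(\lambda N^{h-1})$ we can compute an $h$-graph $H$ on $X$ such that*

$$\partial H=\partial G_0+\sum_{J\in\mathcal J}J\qquad\text{and}\qquad H[V]=G.$$

*Every edge of $H$ not contained in $V$ is safe, and every $(h+1)$-clique of $H$ is contained in $V$.*

*Proof.* Apply Lemma 3.6 with $\Omega=\Gamma^h$, $t=O(\log N)$ and one job for each piece. The constant $c$ depends only on $h$ and $r$. By Lemma 3.5, the hypothesis holds once $\varepsilon$ is small enough. By Lemma 3.1 there are $O(\lambda N^{h-1})$ jobs.

Requests include all orderings of an edge, so no edge is inserted or deleted by two different pieces. Perform all insertions and deletions on $G_0$. By Lemma 3.4, the result is a simple $h$-graph $H$ with the stated value of $\partial H$. Moreover $H[V]=G$, and all other edges are safe.

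Let $S$ be an $(h+1)$-clique of $H$ not contained in $V$. By Lemma 3.2, some $h$-subset $e$ of $S$ is not safe. So $e\subseteq V$ and $S=ez$ with $z\notin V$.

The edges $fz$ for faces $f\subset e$ have exactly $h-1$ vertices in $V$. The hypergraph $G_0$ has no such edges, so by Lemma 3.4 they are anchors and satisfy equation (1). Let $v_1<v_2<v_3$ be the three smallest vertices of $e$. Applying (1) to the faces $e\setminus v_3$, $e\setminus v_1$ and $e\setminus v_2$ shows that

$$\langle\pi(z),\pi(v_2)-\pi(v_1)\rangle,\quad\langle\pi(z),\pi(v_3)-\pi(v_2)\rangle,\quad\langle\pi(z),\pi(v_3)-\pi(v_1)\rangle$$

all lie in $I$. The third is the sum of the first two. This is impossible, since $I+I$ is disjoint from $I$. ∎

*Proof of Theorem 1.1.* Apply Lemma 3.7 to all pieces. By Lemma 3.1, the resulting hypergraph $G'$ satisfies $\partial G'=\lambda K_X$, and $|X|=N$. Every vertex of a clique with more than $h$ vertices lies in an $(h+1)$-clique, and hence in $V$. ∎

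### 3.6 The Case of Graphs

Theorem 1.1 fails for $h=2$. Let $G$ be the disjoint union of $K_{2p}$ and $K_p$. In a regular supergraph, each vertex of $K_p$ needs at least $p$ neighbours outside $K_p$. If there are no new triangles, no two of these vertices share such a neighbour. So at least $p^2$ vertices are needed.

A proper colouring removes this obstacle. The next proposition carries out the dummy-vertex approach sketched in [9], with the additional property that no triangle is created.

**Proposition 3.8.** *Let $G$ be a properly $k$-coloured graph on $n$ vertices and let $\lambda\ge\max\{\Delta(G),1\}$. Then $G$ is an induced subgraph of a $\lambda$-regular graph on at most $12n+2k\lambda$ vertices with no further triangles. This graph can be computed in time linear in its size.*

*Proof.* Order $V(G)$. For $t\in\{2,3\}$, let $G_t$ be the graph on $V(G)\times\mathbb Z_t$ that joins $(u,i)$ to $(v,i+1)$ for every edge $uv$ with $u<v$. Its vertices inherit their degrees and colours from $G$. It is triangle-free, since a triangle over $u<v<w$ would force $i+2=i+1$. Put $G$ and $G_2$ on the left and $G_3$ on the right, so that each side has three copies of every vertex.

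Consider a colour with $p$ vertices on each side, and put $q=\max\{p,\lambda\}$. Add $q$ dummy vertices to each side, indexed by $\mathbb Z_q$. Join each vertex $v$ of this colour to $\lambda-\deg(v)$ dummies on the opposite side. Use the dummies in cyclic order, in the same way on both sides.

The two dummies with index $i$ now have the same degree. These degrees are at most $\lambda$ and lie in $\{b,b+1\}$, where $b$ is their minimum. If $b<\lambda$, join left dummy $i$ to the right dummies $i+1,\dots,i+\lambda-b-1$. If it had degree $b$, also join it to right dummy $i$.

After doing this for every colour, the graph is $\lambda$-regular and has at most $6n+2(3n+k\lambda)$ vertices. The neighbours of a dummy lie on one side, and they are dummies or have one common colour. They are therefore pairwise nonadjacent, so no dummy lies in a triangle. ∎

*Proof of Theorem 1.2.* One direction is trivial. For the other, it suffices to compute in time $\tilde O(n^h)$ a regular $h$-graph on $O(n)$ vertices with the same number of $k$-cliques as $G$.

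For $h\ge3$, apply Theorem 1.1 with $\lambda=\max\{\Delta(G),1\}$ and the least $N\ge Cn$ satisfying $N\equiv h\pmod{h!}$. This pair is admissible, because $\binom{N-h+j}{j-1}\equiv\binom j{j-1}\equiv0\pmod j$ for $1\le j\le h$.

For $h=2$, order $V(G)$ and form the graph on $V(G)\times[k]$ that joins $(u,i)$ and $(v,j)$ whenever $uv$ is an edge, $u<v$ and $i<j$. It is $k$-coloured and has exactly $C_k(G)$ cliques of size $k$. Apply Proposition 3.8 with $\lambda=kn$. ∎

## 4 Boolean Constraint Optimization Problems

Two features of full regularity make the reduction short. All terms of the objective below the top degree become constant. Also, the complement of a regular hypergraph is regular, which lets us reverse the sign of the top term.

*Proof of Theorem 1.3.* Let $\phi\in\mathcal F$ have degree $d$ and arity $q$. After renaming its arguments, the monomial $x_1\cdots x_d$ has a coefficient $\gamma\ne0$ in $\phi$.

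For a regular $d$-graph $H$ on $N$ vertices, introduce one variable per vertex. Add the constraint $\phi(x_{v_1},\dots,x_{v_q})$ for every tuple of distinct vertices with $\{v_1,\dots,v_d\}\in H$. This takes time $\tilde O(N^q)$.

Let $S$ be the set of $k$ variables set to $1$. By symmetry, the number of satisfied constraints belonging to an edge $e$ depends only on $j=|e\cap S|\in\{0,\dots,d\}$. Write this number as $\sum_{i=0}^d\gamma_i\binom ji$, where the $\gamma_i$ depend only on $\phi$, $k$ and $N$.

All but $O(N^{q-d-1})$ choices of $(v_{d+1},\dots,v_q)$ avoid $S$. For each such choice, the $d!$ orderings of $e$ together contribute

$$\sum_{\sigma\in S_d}\phi(x_{\sigma(1)},\dots,x_{\sigma(d)},0,\dots,0),$$

where $x_1,\dots,x_d$ are the variables of $e$. This polynomial has top coefficient $d!\gamma$. Hence $\gamma_d=d!\gamma N^{q-d}+O(N^{q-d-1})$, which is nonzero for large $N$.

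For $i<d$, every $i$-set lies in the same number $\lambda_i$ of edges of $H$. Thus $\sum_{e\in H}\binom{|e\cap S|}{i}=\binom ki\lambda_i$, and the number of satisfied constraints is

$$\gamma_d\cdot|E(H[S])|+\sum_{i<d}\gamma_i\binom ki\lambda_i.$$

The second term is easily computed and does not depend on $S$.

Given a $d$-graph $G$, compute a regular $d$-graph $G'$ on $O(n)$ vertices with the same number of $k$-cliques, as in the proof of Theorem 1.2. For maximization, take $H=G'$ if $\gamma_d>0$, and take the complement of $G'$ otherwise. For minimization, make the opposite choice. In each case an optimal assignment maximizes $|E(G'[S])|$, and this maximum equals $\binom kd$ exactly when $G$ has a $k$-clique. The total time is $\tilde O(n^q)+O(n^g)=O(n^g)$. ∎

## 5 Further Application: Smaller Partite Instances

In the partite setting, one group element may be used in several parts. We can therefore allow repeated elements in template edges, which makes the pieces in $\mathcal J_2$ unnecessary.

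*Proof of Theorem 1.4.* Let $N$ be the least number of the form $h^{h^2}m^rM^\alpha$ with $\alpha\ge1$ and $N\ge Cn$. Run the construction of Section 3 with $|\Gamma|=N$ and $Y=\emptyset$. Apply Lemma 3.7 to $\mathcal J_1$ alone, which does not require admissibility. The result $H$ satisfies $\partial H=\partial B$.

Let $H^*$ consist of the edges of $H$ and all $h$-multisets over $\Gamma$ that have a repeated element and whose sum lies in $A$. We claim that every $(h-1)$-multiset $f$ extends to a member of $H^*$ by exactly $\lambda$ elements $x\in\Gamma$.

If $f$ has a repeated element, these are the elements $a-\Sigma f$ with $a\in A$. Suppose instead that $f$ is a set. The extensions with $x\in f$ correspond to those $a\in A$ with $a-\Sigma f\in f$. The number of other extensions is $\partial H(f)=\partial B(f)$, which counts the remaining $a\in A$. This proves the claim.

Take the parts $\Gamma\times\{1\},\dots,\Gamma\times\{k\}$. Let $h$ vertices from distinct parts form an edge if their first coordinates form a member of $H^*$. By the claim, every face with vertices in distinct parts lies in exactly $(k-h+1)\lambda$ edges. The edges can be listed in the stated time.

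A $k$-clique corresponds to a tuple in $\Gamma^k$ all of whose $h$-element submultisets belong to $H^*$. Consider any $h+1$ of its entries. By Lemma 3.2, some $h$ of them are not safe. Every member of $H^*$ outside $G$ is safe, so these $h$ entries form an edge of $G$. If the remaining entry were outside $V$, the $h+1$ entries would be distinct and would form a clique of $H$, contradicting Lemma 3.7.

So all entries lie in $V$. The only members of $H^*$ inside $V$ are the edges of $G$. Hence the $k$-cliques of the partite hypergraph are exactly the $k!\,C_k(G)$ orderings of the $k$-cliques of $G$. ∎
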